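\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Nm}{\operatorname{N}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The number of finite chain rings]
{The number of finite commutative chain rings}
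\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of isomorphism classes of finite commutative
chain rings with given residue field, ramification index and length.
No restriction is placed on the prime, on the wild part of the
ramification index, or on the length. The answer is an explicit finite
sum. To obtain it we prove a mass formula for the periodic orbits of a
random $p$-adic power series. This formula also gives the exact
distribution of the ramification numbers of a random element of the
Nottingham group.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We begin with the statement of our results. A \emph{finite commutative
chain ring} is a finite commutative local ring $R$ whose maximal ideal
$\mathfrak m$ is principal. Its invariants are the order $p^f$ of the
residue field, the length $N$, and the ramification index $e\le N$,
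defined by $pR=\mathfrak m^e$. If $e=N$ then $R\cong\F_{p^f}[T]/(T^N)$.
We therefore assume $1\le e<N$, and denote by $C(p,f,e,N)$ the number of
isomorphism classes of rings with these invariants.

Let $v$ be the $p$-adic valuation on $\Z$ and let $q$ be a power of $p$.
To a sequence of integers $0<b_0<b_1<\cdots$ we attach the numbers
\begin{equation}\label{bdi}
i_0=b_0,\qquad d_m=p^m(b_m-b_{m-1}),\qquad i_m=i_{m-1}+d_m\quad(m\ge1).
\end{equation}
We define a random sequence of this kind as follows. Put $b_{-1}=0$, let
$b_0=j$ with probability $(q-1)q^{-j}$ for $j\ge1$, and given
$b_0,\dots,b_n$ choose $b_{n+1}$ according to Table \ref{chain}.

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Conditions & $b_{n+1}-b_n$ & Probability\\
\hline\hline
I & $b_n>pb_{n-1}$, $p\nmid b_n$ & $\kappa_n+r$\quad $(r\ge0)$ & $(q-1)q^{-r-1}$\\
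\hline
II & $b_n=pb_{n-1}$ & $\kappa_n$ & $(q-2)/(q-1)$\\
 & & $\kappa_n+r$\quad $(r\ge1)$ & $q^{-r}$\\
\hline
III & $b_n>pb_{n-1}$, $p\mid b_n$ & $\kappa_n$ & $1$\\
\hline
IV & $b_n<pb_{n-1}$ & $b_n-b_{n-1}$ & $1$\\
\hline
\end{tabular}
\end{center}
\vspace*{5pt}
\caption{Transition probabilities, with $\kappa_n=\lceil (p-1)b_n/p\rceil$}
\label{chain}
\end{table}

Put $a=v(e)$ and $j_m=i_0+\sum_{t=1}^m\min\{d_t,e\}$. We define
\begin{equation}\label{omega}
\omega=q^{\#\{\mu\,:\,e<\mu<N,\ \mu+j_{v(\mu)}\ge N\}}
\end{equation}
if $e+j_a\ge N$ and none of $d_1,\dots,d_a$ equals $e$, and $\omega=0$
otherwise. Let $S_0$ be the expected value of $\omega$. Since $\omega$
depends only on $\min\{i_0,N\}$ and on $\min\{d_t,e+1\}$ for $t\le a$,
this is a finite sum.

For $1\le n\le a$ we put $\ve=e/p^n$ and
\begin{equation}\label{Sn}
\begin{aligned}
S_n={}&(q-1)\sum_b q^{\lceil N/p^n\rceil-2\ve-1-b_{n-1}+\nu(b)}\\
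&\times\sum_{M=\ve}^{\ve+\ve v(\ve)}
\bigl(\theta_b(M,N_b-M)-\theta_b(M+1,N_b-M)\bigr).
\end{aligned}
\end{equation}
Here $b$ runs over the sequences $0<b_0<\dots<b_{n-1}$ with
$i_{n-1}\le e$, and
\begin{align*}
N_b&=\lceil (N-i_{n-1})/p^n\rceil,\\
\nu(b)&=\#\{\mu: e<\mu<N,\ v(\mu)<n,\ \mu+i_{v(\mu)}\ge N\}.
\end{align*}
We set $\theta_b(M,\lambda)=0$ if $M>\ve+\ve v(\ve)$, and otherwise
$\theta_b(M,\lambda)=\alpha(M)\beta(\lambda)A_\ve(b;M,\lambda)$, where
\[
\alpha(M)=q^{-\#\{\mu>\ve\,:\,\mu+\ve v(\mu)<M\}},\qquad
\beta(\lambda)=\begin{cases}1&\lambda\le\ve,\\
q^{\ve+1-\lambda}/(q-1)&\lambda>\ve.\end{cases}
\]
The number $A_\ve(b;M,\lambda)$ is a rational function of $q$. It is
given in Definition \ref{recursion} by an elementary recursion with at
most $v(\ve)+1$ steps. Finally, let
\[
S(q,e,N)=S_0+S_1+\dots+S_a .
\]
Our main results are the following, where $\varphi$ is Euler's function.

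\begin{thm}\label{main}
For every prime $p$, every $f\ge1$ and all $1\le e<N$,
\[
C(p,f,e,N)=\frac1f\sum_{s\mid f}\varphi(f/s)
\sum_{t\mid\gcd(e,\,p^s-1)}\varphi(t)\,
S\bigl(p^s,\,e/t,\,\lceil N/t\rceil\bigr).
\]
For fixed $p$, $e$ and $N$, the number $(q-1)S(q,e,N)$ is a polynomial
in $q$.
\end{thm}

\begin{thm}\label{nottingham}
Let $u$ be chosen according to Haar measure in the Nottingham group
$T+T^2\F_q[[T]]$, and let $i_n+1$ be the order of vanishing of
$u^{[p^n]}(T)-T$, where $u^{[m]}$ is the $m$-th iterate. Almost surely
every $i_n$ is finite, and the sequence $(b_n)$ determined by
\eqref{bdi} is the random sequence defined above.
\end{thm}

The problem of finding $C(p,f,e,N)$ goes back to Clark and Liang
\cite{CL}, who solved it for $p\nmid e$. In that case $S=1$, and Theorem
\ref{main} is their formula. Hou \cite{Hou} classified the pure chain
rings (those defined by a binomial) of characteristic $p^2$, and those
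with $v(e)=1$ and $(p-1)\nmid e$. Alabiad and Alkhamees \cite{AA}
treated further families, assuming $(p-1)\nmid e$ or conditions on the
defining polynomial. When $N>(v(e)+p/(p-1))e$ the problem is equivalent
to counting isomorphism classes of $p$-adic fields. This was done by Hou
and Keating \cite{HK} for $v(e)\le1$ and partly for $v(e)=2$, and by
Monge \cite{Monge} in general. For shorter rings the general problem has
remained open; see \cite[Remark 2.5]{Fan}, and \cite{Lee} for a
description by a group action on Eisenstein polynomials. We do not
consider non-commutative chain rings.

The sequences $(i_n)$ which occur in Theorem \ref{nottingham} were
studied by Laubie and Sa\"ine \cite{LS} using the field of norms. For
generic sequences see \cite{NRL} and the references there. We know of no
earlier determination of their distribution.

Like Monge, we count classes by counting automorphisms. The main
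difficulty is that an automorphism of a chain ring need not come from an
automorphism of any $p$-adic field, so class field theory does not apply
to it. We lift it instead to a power series $u$ over the Witt vectors.
As in Lubin's proof \cite{Lubin} of Sen's theorem, the periodic points
of $u$ generate cyclic extensions of $p$-adic fields, and they are the
roots of a sequence of Eisenstein series $\Phi_n$. Using a basis due to
Sen \cite{Sen}, we show that whether $u$ preserves a given chain ring is
governed by the \emph{level} to which the equation of the ring agrees
with the $\Phi_n$. Grouping rings by this level reduces the count to the
distribution of the $\Phi_n$, which we find by a volume computation.
For pairs of ramified quadratic extensions of a dyadic field, the level
and the device of grouping by it are due to Kable and Yukie \cite{KY}.
We use a version for pairs of Eisenstein series of any degree.

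The paper is organized as follows. Section \ref{review} fixes notation
and recalls some facts about local fields. In section \ref{reduction} we
remove the automorphisms of the residue field and the tame
substitutions. Section \ref{volume} contains the mass formula,
Proposition \ref{mass}. It involves the number of characters with given
ramification breaks, whose mean value is computed in section
\ref{characters}. Theorem \ref{nottingham} is proved at the end of that
section, and Theorem \ref{main} in section \ref{fixed}.

\section{Notation and facts about local fields}\label{review}

Throughout, $k=\F_q$, $W$ is the ring of Witt vectors of $k$, $K_0$ is
its field of fractions, and $\Lambda=W[[T]]$. The Teichm\"uller lift of
$x\in k$ is $[x]$. Extensions of $K_0$ are finite and totally ramified,
and isomorphisms between them are over $K_0$. For such a field $K$ we
write $\ord$ or $\ord_K$ for the normalized valuation, $\delta(K)$ for
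the exponent of the different of $K/K_0$, and $\Pi_K$ for the set of
uniformizers. Additive Haar measure gives $\cO_K$ volume $1$, so $\Pi_K$
has volume $(q-1)q^{-2}$.

We call $E\in\Lambda$ an \emph{Eisenstein series of degree $\ve$} if
$E(0)\in pW^\times$ and $E\bmod p$ has order $\ve<\infty$. Then $E$ is a
unit times an Eisenstein polynomial, and $\Lambda/(E)$ is the ring of
integers of an extension of degree $\ve$. The image $\pi$ of $T$ is a
uniformizer.

Let $\cC_\ve$ be the set of sequences $c=(c_\mu)_{\mu\ge\ve}$ in $k$
with $c_\ve\ne0$, with the product probability measure $dc$. We put
\[
E_c=p-\sum_{\mu\ge\ve}[c_\mu]T^\mu
\]
and let $K_c$ be the field of fractions of $\Lambda/(E_c)$. If
$[K:K_0]=\ve$ and $\varpi\in\Pi_K$, the expansion of $p$ in powers of
$\varpi$ gives an element $c(\varpi)\in\cC_\ve$. In this way $\cC_\ve$
parametrizes the pairs $(K,\varpi)$ up to isomorphism.

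\begin{defn}
The \emph{level} of $c,c'\in\cC_\ve$ and the \emph{weight} of $c$ are
\[
\lev(c,c')=\min\{\mu:c_\mu\ne c'_\mu\},\qquad
\wt(c)=\min\{\mu+\ve v(\mu):c_\mu\ne0\},
\]
with $\lev(c,c)=\infty$. For integers $M\le\ve+\ve v(\ve)$ and
$\lambda$, let $\cC_\ve(M,\lambda)$ be the set of $c$ such that
$c_\mu=0$ whenever $\ve<\mu<\lambda$ and $\mu+\ve v(\mu)<M$.
\end{defn}

We have $\ve\le\wt(c)\le\ve+\ve v(\ve)$. In the notation of the
introduction, $\wt(c)\ge M$ has probability $\alpha(M)$, and for fixed
$c$ the event $\lev(c,c')\ge\lambda$ has probability $\beta(\lambda)$.

\begin{lem}\label{serre}
For every measurable function $F\ge0$ on $\cC_\ve$,
\[
\sum_K\frac{q^{-\delta(K)}}{\#\Aut K}\int_{\Pi_K}F(c(\varpi))\,d\varpi
=(q-1)q^{-\ve-1}\int_{\cC_\ve}F(c)\,dc,
\]
where $K$ runs over the isomorphism classes of extensions of degree
$\ve$.
\end{lem}
\begin{proof}
Serre \cite{SerreMass} showed that the map sending $\varpi\in\Pi_K$ to
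its minimal polynomial is $\#\Aut K$-to-one, with Jacobian of absolute
value $q^{-\delta(K)}$. So the left side is the integral of $F$ over the
Eisenstein polynomials, for Haar measure on $W^\ve$. Let $m>\ve$.
Prescribing $c_\mu$ for $\mu<m$ amounts to requiring a monic polynomial
of degree $\ve$ to lie in the ideal $(E_c,T^m)$, of index $q^m$. This
defines a set of volume $q^{-m}$, and there are $(q-1)q^{m-\ve-1}$ such
ideals.
\end{proof}

Let $[K:K_0]=\ve$. We put $U_j=1+\pi^j\cO_K$ and $U=U_1$, and call
$\ord(y-1)$ the \emph{depth} of $y\in U$. For integers $j,x\ge0$ let
\[
\ve_0=\frac{\ve}{p-1},\qquad \rho(j)=\min\{pj,j+\ve\},\qquad
x^-=\max\{\lfloor x/p\rfloor,x-\ve\}.
\]
Thus $\rho(j)\le x$ if and only if $j\le x^-$. Let $\mu_p(K)$ be the
group of $p$-th roots of unity in $K$. We shall use the following facts
\cite[Chapter I, \S5]{FV}.
\begin{itemize}
\item[(U1)] The $p$-th power map induces a homomorphism
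$U_j/U_{j+1}\to U_{\rho(j)}/U_{\rho(j)+1}$. It is bijective unless
$j=\ve_0$ and $\mu_p(K)\ne1$. In that case $\mu_p(K)$ lies in
$U_{\ve_0}$ and maps isomorphically onto the kernel.
\item[(U2)] If $j>\ve_0$ then $U_j^p=U_{j+\ve}$.
\item[(U3)] $\mu_p(K_c)\ne1$ if and only if $(p-1)\mid\ve$ and $-c_\ve$
is a $(p-1)$-th power in $k$.
\end{itemize}
Statement (U1) also holds for $k((T))$, with $\ve=\ve_0=\infty$.

For a continuous character $\chi$ of $U$, let $\cond\chi$ be the least
$x\ge0$ with $\chi(U_{x+1})=1$. If $\chi$ has order $p^n$, its
\emph{breaks} are
\[
b_m=\cond\chi^{p^{n-1-m}}\qquad(0\le m<n).
\]
We denote by $A(c;b)$ the number of characters of $U_1(K_c)$ of order
$p^n$ with breaks $b=(b_0,\dots,b_{n-1})$.

By local class field theory \cite[Chapters IV and XV]{SerreLF}, a
totally ramified cyclic extension $L/K$ of degree $p^n$ with a chosen
generator $\sigma$ corresponds to a character of $K^\times$ of order
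$p^n$ whose restriction to $U$ has the same order. The breaks of this
restriction are related by \eqref{bdi} to the lower ramification numbers
$i_m=\ord_L(\sigma^{p^m}\pi_L-\pi_L)-1$.

\section{Reduction to wild substitutions}\label{reduction}

Let $X=X(e,N)$ be the set of ideals $(E_c,T^N)$ of $\Lambda$ with
$c\in\cC_e$. Such an ideal determines, and is determined by,
$c_e,\dots,c_{N-1}$. A chain ring with residue field $k$ is a
$W$-algebra in a unique way compatible with the map to $k$. So those
with invariants $e,N$ are the rings $\Lambda/I$ with $I\in X$.

Two of these rings are isomorphic as $W$-algebras if and only if the
ideals differ by a substitution $T\mapsto u(T)$ with $u\in T\Lambda$ and
$u'(0)\in W^\times$. We may take $u'(0)$ to be a Teichm\"uller lift. Let
$Y(q)$ be the number of $W$-isomorphism classes. Let
\[
G=T+T^2\Lambda,
\]
a compact group under composition, and let $\Omega(q,e,N)$ be the number
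of orbits of $G$ on $X$.

\begin{prop}\label{frobenius}
We have $C(p,f,e,N)=f^{-1}\sum_{s\mid f}\varphi(f/s)Y(p^s)$.
\end{prop}
\begin{proof}
Let $q=p^f$. The isomorphism classes of rings are the orbits of
$\operatorname{Gal}(k/\F_p)$ on the $W$-isomorphism classes. By
Burnside's lemma, it suffices to show that for $f=sh$ the $p^s$-power
Frobenius $F$ fixes exactly $Y(p^s)$ classes. We use the argument of
Shintani descent.

Let $\mathbf X$ be the analogue of $X$ over $\bar k$. Let $\mathbf G$ be
the group of all invertible substitutions fixing $0$ over $W(\bar k)$,
taken modulo $(p^N,T^N)$. It is a connected algebraic group over $\F_p$,
and it acts on $\mathbf X$ compatibly with $F$. Let $\mathbf X_1$,
$\mathbf G_1$ be the fixed points of $F$, and $\mathbf X_h$,
$\mathbf G_h$ those of $F^h$. We have to prove that
\[
\frac{\#\{(x,g)\in\mathbf X_h\times\mathbf G_h: gFx=x\}}{\#\mathbf G_h}
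=\frac{\#\{(y,\tau)\in\mathbf X_1\times\mathbf G_1:\tau y=y\}}
{\#\mathbf G_1}.
\]

For $z\in\mathbf G$ put $g=z^{-1}F(z)$ and $\tau=F^h(z)z^{-1}$. The
conditions $g\in\mathbf G_h$ and $\tau\in\mathbf G_1$ are both
equivalent to $F^{h+1}(z)=F^h(z)z^{-1}F(z)$. By Lang's theorem, each
$g\in\mathbf G_h$ comes from exactly $\#\mathbf G_1$ elements $z$, and
each $\tau\in\mathbf G_1$ from exactly $\#\mathbf G_h$. For such a $z$
put $y=zx$. Then $gFx=x$ is equivalent to $Fy=y$, and when this holds,
$F^hx=x$ is equivalent to $\tau y=y$. Counting the pairs $(z,x)$ in two
ways gives the identity.
\end{proof}

\begin{prop}\label{tame}
We have
\[
Y(q)=\frac1{q-1}\sum_{t\mid\gcd(e,\,q-1)}\varphi(t)\,
\Omega(q,e/t,\lceil N/t\rceil).
\]
\end{prop}
\begin{proof}
The number $Y(q)$ is the average, over $\zeta\in k^\times$, of the
number of $G$-orbits stable under $T\mapsto[\zeta]T$. Let $\zeta$ have
order $t$. The group $G$ acts through its reduction modulo $(p^N,T^N)$,
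a finite $p$-group, and $p\nmid t$. By Glauberman's lemma
\cite[13.8 and 13.9]{Isaacs}, every stable orbit contains a point fixed
by $\zeta$, and the centralizer of $\zeta$ is transitive on these
points.

An ideal $(E_c,T^N)$ is fixed by $\zeta$ if and only if $c_\mu=0$ for
all $\mu<N$ with $t\nmid\mu$. This forces $t\mid e$. Intersecting with
$W[[Z]]$, where $Z=T^t$, identifies the fixed ideals with
$X(e/t,\lceil N/t\rceil)$. The centralizer consists of the substitutions
$T\mapsto Th(Z)$ with $h\in1+ZW[[Z]]$, and these act by
$Z\mapsto Zh(Z)^t$. Since $h\mapsto h^t$ is bijective, the centralizer
is identified with the group $G$ in the variable $Z$.
\end{proof}

We give $G$ its Haar probability measure, for which the coefficients of
$T^2,T^3,\dots$ are independent and uniform in $W$. If $\Fix(u)$ is the
number of ideals in $X$ fixed by $u$, then
\begin{equation}\label{burnside}
\Omega(q,e,N)=\int_G\Fix(u)\,du.
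\end{equation}
It remains to show that this integral is $(q-1)S(q,e,N)$.

\section{The volume of the series with a given periodic orbit}
\label{volume}

For $g\in G$ let $\partial g(X,Y)=(g(X)-g(Y))/(X-Y)$, a power series
with constant term $1$. If $w\in G$ then
\begin{equation}\label{telescope}
w^{[m]}-T=(w-T)\sum_{j=0}^{m-1}\partial w^{[j]}(w,T),
\end{equation}
and the sum has constant term $m$.

Fix $u\in G$ and put $D_n=u^{[p^n]}-T$. For $n\ge1$ let $\Phi_n$ be the
sum in \eqref{telescope} for $w=u^{[p^{n-1}]}$ and $m=p$. Then
\begin{equation}\label{factor}
D_n=D_{n-1}\Phi_n,\qquad\Phi_n(0)=p,\qquad
u^{[\mu]}-T\in D_{v(\mu)}\Lambda^\times .
\end{equation}
Let $i_n+1$ and $d_n$ be the orders of $D_n$ and $\Phi_n$ modulo $p$, so
that $i_n=i_{n-1}+d_n$. The $i_n$ are the numbers of Theorem
\ref{nottingham} for the reduction $\bar u$, which is Haar distributed.

If $i_{n-1}=\infty$ then each term of $\Phi_n$ is congruent to $1$
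modulo $p$, so $d_n=\infty$. If $i_{n-1}<\infty$, let $w^*$ be
substitution of $\bar u^{[p^{n-1}]}$ on $k[[T]]$. Then $w^*-1$ raises
orders by at least $i_{n-1}$, and $(w^*-1)^p=(w^*)^p-1$. Hence
$i_n\ge pi_{n-1}$. So, as long as these numbers are finite,
\begin{equation}\label{increasing}
d_n\ge i_{n-1},\qquad i_0\le d_1<d_2<\cdots.
\end{equation}

\begin{lem}\label{orders}
Let $E$ be an Eisenstein series of degree $e$, and compute orders in
$\Lambda/(E)$.
\begin{itemize}
\item[(1)] If $i_m\le e$ then $\ord D_m=i_m+1$. If $i_m>e$ then
$\ord D_m>e+1$.
\item[(2)] If $d_m\ne e$ then $\ord\Phi_m=\min\{d_m,e\}$.
\end{itemize}
\end{lem}
\begin{proof}
Modulo $pT^2$, the series $D_m$ is a unit times $T^{i_m+1}$, or is zero
if $i_m=\infty$. Modulo $pT$, the same holds for $\Phi_m-p$ and
$T^{d_m}$. Both claims follow, since $\ord p=e$.
\end{proof}

\begin{lem}\label{cyclic}
Suppose $d_n<\infty$, and let $\cO_L=\Lambda/(\Phi_n)$. Then $u$ induces
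an automorphism $\sigma$ of $L$ of order $p^n$, with lower ramification
numbers $i_0,\dots,i_{n-1}$. In particular $p^n\mid d_n$.
\end{lem}
\begin{proof}
The series $\Phi_n$ is Eisenstein of degree $d_n$. We have
$D_m\circ u=D_m\,\partial u(u^{[p^m]},T)$, so $u$ preserves the ideals
$(D_n)$ and $(D_{n-1})$, and hence $(\Phi_n)$. Since $D_n$ vanishes in
$\cO_L$, we have $\sigma^{p^n}=1$. By \eqref{increasing} and Lemma
\ref{orders}, $\ord_LD_m=i_m+1<\infty$ for $m<n$. Finally, the order of
$\sigma$ divides $[L:K_0]=d_n$.
\end{proof}

Thus \eqref{bdi} defines integers $b_0,\dots,b_n$ whenever $d_n<\infty$.
In that case let $K=L^\sigma$, of degree $\ve=d_n/p^n$, and put
\[
\gamma(u)=c(\Nm_{L/K}\pi)\in\cC_\ve .
\]
The next proposition is our mass formula. Its proof is a change of
variables of the kind used by Serre \cite{SerreMass}, and in $p$-adic
Kac--Rice formulas such as that of \cite{Caruso}.

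\begin{prop}\label{mass}
Let $n,\ve\ge1$ and $b=(b_0,\dots,b_{n-1})$. Let $G(b,\ve)$ be the set
of $u\in G$ with $d_n=p^n\ve$ and with these values of
$b_0,\dots,b_{n-1}$. For every measurable $F\ge0$ on $\cC_\ve$,
\[
\int_{G(b,\ve)}F(\gamma(u))\,du
=(q-1)q^{-b_{n-1}-\ve}\int_{\cC_\ve}A(c;b)F(c)\,dc .
\]
\end{prop}
\begin{proof}
Put $d=p^n\ve$. Fix an extension $L$ of degree $d$, and an automorphism
$\sigma$ of $L$ of order $p^n$ whose ramification numbers correspond to
$b$. Let $K=L^\sigma$, and let $\Aut(L,\sigma)$ be the centralizer of
$\sigma$ in $\Aut L$.

We claim that $u$ gives rise to $(L,\sigma)$ in Lemma \ref{cyclic} if
and only if $u(\pi)=\sigma\pi$ for some $\pi\in\Pi_L$. The condition is
clearly necessary. If it holds then $u^{[j]}(\pi)=\sigma^j\pi$ for all
$j$, so $D_n(\pi)=0\ne D_{n-1}(\pi)$ and $\Phi_n(\pi)=0$. The minimal
polynomial of $\pi$ therefore divides $\Phi_n$. The quotient is a unit,
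because both constant terms have valuation $1$. This proves the claim.
It also shows that, for given $u$, the possible $\pi$ form one free
orbit of $\Aut(L,\sigma)$.

Write $u=T+T^2(g+T^dh)$, where $g\in W[T]$ has degree less than $d$ and
$h\in\Lambda$. Fix $h$. The map $g\mapsto g(\pi)$ is a
measure-preserving bijection from $W^d$ to $\cO_L$, and
$\sigma\pi\equiv\pi\pmod{\pi^2}$. So for each $\pi\in\Pi_L$ there is
exactly one $g$ with $u(\pi)=\sigma\pi$. The resulting map
$\pi\mapsto g$ is $K_0$-analytic and $\#\Aut(L,\sigma)$-to-one.
Differentiating $u(\pi)=\sigma\pi$, we find that tangent vectors
$\dot\pi$ and $\dot g$ satisfy
\[
\pi^2\dot g(\pi)=\sigma\dot\pi-u'(\pi)\dot\pi .
\]

The right side is $K$-linear in $\dot\pi$. After extending scalars to
$L$, its matrix is a cyclic permutation matrix minus a diagonal matrix.
So its determinant is, up to sign,
\[
\Nm_{L/K}u'(\pi)-1=(u^{[p^n]})'(\pi)-1=D_{n-1}(\pi)\Phi_n'(\pi).
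\]
The order of this element in $L$ is $i_{n-1}+1+\delta(L)$. By Hilbert's
formula for the different,
\[
\delta(L)=p^n\delta(K)+\sum_{m=0}^{n-1}(p^{n-m}-p^{n-m-1})(i_m+1),
\]
so by \eqref{bdi} that order is $p^n(\delta(K)+b_{n-1}+1)$. The factor
$\pi^2$ contributes $q^2$. Hence the Jacobian of $\pi\mapsto g$ has
absolute value $q^{1-b_{n-1}-\delta(K)}$, independently of $\pi$ and
$h$. The pair $(L,\sigma)$ therefore contributes
\begin{equation}\label{onepair}
\frac{q^{1-b_{n-1}-\delta(K)}}{\#\Aut(L,\sigma)}
\int_{\Pi_L}F(c(\Nm_{L/K}\pi))\,d\pi .
\end{equation}

Let $\chi$ be the character of $K^\times$ attached to $(L,\sigma)$. The
norms of units have index $p^n$ in $\cO_K^\times$. So the integral in
\eqref{onepair} is $p^n$ times the integral of $F(c(\varpi))$ over those
$\varpi\in\Pi_K$ with $\chi(\varpi)=1$. Also
$\#\Aut(L,\sigma)=p^n\#\Aut(K,\chi)$, where $\Aut(K,\chi)$ is the
stabilizer of $\chi$ in $\Aut K$. For fixed $\varpi$, restriction to $U$
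shows that the number of relevant $\chi$ with $\chi(\varpi)=1$ is
$A(c(\varpi);b)$. Summing \eqref{onepair} over the isomorphism classes
of pairs, we obtain
\[
q^{1-b_{n-1}}\sum_K\frac{q^{-\delta(K)}}{\#\Aut K}
\int_{\Pi_K}A(c(\varpi);b)F(c(\varpi))\,d\varpi .
\]
Now apply Lemma \ref{serre}.
\end{proof}

\section{The mean number of characters with given breaks}
\label{characters}

We now compute the mean value of $A(c;b)$ on $\cC_\ve(M,\lambda)$. The
function $A(c;b)$ is not constant, because it depends on the position of
$\mu_p(K_c)$ in the filtered group $U$. Pagano \cite{Pagano} determined
the distribution of this position for an unrestricted Eisenstein
polynomial, and Lemma \ref{digit} below is a variant of his
digit-by-digit argument. To impose the conditions defining
$\cC_\ve(M,\lambda)$ we combine it with a descent to a subfield of index
$p$.

Let $B=(B_0,B_1,\dots)$ be a sequence of non-negative integers, almost
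all zero. We call $B$ \emph{reduced} (for $\ve$) if $B_{t+1}\le B_t^-$
for all $t$. For any $B$, we obtain a reduced sequence $\red B$ by
replacing $B_{t+1}$ with $\min\{B_{t+1},B_t^-\}$ for $t=0,1,\dots$ in
turn. For reduced $B$ we put
\begin{gather*}
B^{(t)}=(B_t,B_{t+1},\dots),\qquad
B\wedge l=\red(\min\{B_0,l\},B_1,B_2,\dots),\\
\ell(B)=\sum_t(B_t-B_t^-),\qquad r(B)=\#\{t:B_t\ge p\ve_0\},\qquad
I(B)=q^{\ell(B)}p^{r(B)}.
\end{gather*}
If $p(p-1)\mid\ve$ and $r=r(B)$, we also put
\[
B^\flat=\bigl(\lfloor B_0/p\rfloor,\dots,\lfloor B_{r-1}/p\rfloor,\
\max\{B_{r+1},B_r-\ve\},\ B_{r+2},B_{r+3},\dots\bigr).
\]
We have $B_{t+1}\le B_t-\ve$ for $t<r$, and both $B_{t+1}$ and $B_t-\ve$
are at most $B_t/p$ for $t\ge r$. It follows that $B^\flat$ is reduced
for $\ve/p$, with the same value of $r$.

\begin{defn}\label{recursion}
Let $M\le\ve+\ve v(\ve)$ and let $B$ be reduced. If $(p-1)\nmid\ve$, put
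$P_\ve(B;M,\lambda)=0$. Otherwise let
\[
m=\max\{\ve+1,\min\{M,\lambda\}\},\qquad
\bar B=B\wedge(m-\ve+\ve_0-1),
\]
and put $P_\ve(B;M,\lambda)=P'\,I(\bar B)/I(B)$, where
\[
P'=\begin{cases}
1/(p-1)&m=\ve+1,\ p^{v(\ve)}B_{v(\ve)}<\ve_0,\\
0&m=\ve+1,\ p^{v(\ve)}B_{v(\ve)}\ge\ve_0,\\
P_{\ve/p}\bigl(\bar B^\flat;\lceil(M-\ve)/p\rceil,\lceil\lambda/p\rceil\bigr)
&m>\ve+1.
\end{cases}
\]
(In the last case $M>\ve$, so $p\mid\ve$.) We then define
\[
Z_\ve(B;M,\lambda)=q^{\ell(B)}\Bigl(1+(p-1)\sum_{t=1}^{r(B)}
p^{r(B)-t}P_\ve(B^{(t)};M,\lambda)\Bigr)
\]
and, for $b=(b_0,\dots,b_{n-1})$,
\[
A_\ve(b;M,\lambda)=\sum_{\eta\in\{0,1\}^n}(-1)^{\eta_0+\dots+\eta_{n-1}}
Z_\ve(B_\eta;M,\lambda),
\]
where $B_\eta=\red(b_{n-1}-\eta_{n-1},\dots,b_0-\eta_0,0,0,\dots)$.
\end{defn}

To interpret these numbers, let $[K:K_0]=\ve$ and put
\[
H_B=H_B(K)=\prod_{t\ge0}U_{B_t+1}^{p^t}.
\]
A character $\chi$ of $U$ is trivial on $H_B$ if and only if
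$\cond\chi^{p^t}\le B_t$ for all $t$. By (U1), $H_{\red B}=H_B$. For
reduced $B$ we have $H_{B\wedge l}=H_BU_{l+1}$ and
$H_B\subseteq H_{B^{(1)}}\subseteq H_{B^{(2)}}\subseteq\cdots$.

\begin{lem}\label{roots}
Let $x\ge0$ and let $\psi$ be a character of $U$ with
$\cond\psi\le x^-$. The number of $\chi$ with $\chi^p=\psi$ and
$\cond\chi\le x$ is $q^{x-x^-}$, unless $x\ge p\ve_0$ and
$\mu_p(K)\ne1$. In that case it is $pq^{x-x^-}$ if $\psi$ is trivial on
$\mu_p(K)$, and $0$ otherwise.
\end{lem}
\begin{proof}
By (U1), the $p$-torsion subgroup of $U/U_{x+1}$ is
$\mu_p(K)U_{x^-+1}/U_{x+1}$. A character of a finite abelian group is a
$p$-th power if and only if it is trivial on the $p$-torsion, and then
the number of its $p$-th roots is the order of the $p$-torsion. Finally,
$\mu_p(K)\subseteq U_{x^-+1}$ except in the stated case.
\end{proof}

\begin{lem}\label{index}
Let $B$ be reduced.
\begin{itemize}
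\item[(1)] $[U:H_B]=q^{\ell(B)}p^{\,y}$, where $y$ is the number of $t$
with $1\le t\le r(B)$ such that $H_{B^{(t)}}$ contains an element of
order $p$.
\item[(2)] Let $1\le l<p\ve_0$ and $t=v(l)$. If $l>p^tB_t$ then
$U_l\subseteq H_BU_{l+1}$. Otherwise $H_B$ has no element of depth $l$.
\end{itemize}
\end{lem}
\begin{proof}
A character $\chi$ is trivial on $H_B$ if and only if $\cond\chi\le B_0$
and $\chi^p$ is trivial on $H_{B^{(1)}}$. If $\mu_p(K)\ne1$, the
proportion of the characters of $U/H_{B^{(1)}}$ which are trivial on
$\mu_p(K)$ is $1$ or $1/p$, according as $\mu_p(K)\subseteq H_{B^{(1)}}$
or not. So (1) follows from Lemma \ref{roots} by induction.

For $l<p\ve_0$, the entries of $B\wedge l$ are
$\min\{B_t,\lfloor l/p^t\rfloor\}$, and $r(B\wedge l)=0$. By (1), the
index $[U:H_BU_{l+1}]$ is $q$ raised to the number of pairs $(t,i)$ with
$p\nmid i$, $1\le i\le B_t$ and $p^ti\le l$. Comparing $l$ with $l-1$,
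we see that $[H_BU_l:H_BU_{l+1}]$ is $1$ if $l>p^tB_t$, and $q$
otherwise. This is (2).
\end{proof}

Suppose that $(p-1)\mid\ve$ and $B$ is reduced. For $l>\ve_0$, let
$\cM_l$ be the set of $c\in\cC_\ve$ such that $H_B(K_c)U_l$ contains an
element of order $p$.

\begin{lem}\label{digit}
Put $m=l+\ve-\ve_0$. Membership in $\cM_l$ depends only on the $c_\mu$
with $\mu<m$. Given values of these for which $c\in\cM_l$, the
probability that $c\in\cM_{l+1}$ is $I(B\wedge(l-1))/I(B\wedge l)$.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the set of finite products $\prod_t g_t^{p^t}$ with
$g_t\in1+T^{B_t+1}\Lambda$. For every $c$, its image in $K_c$ is $H_B$.
Let $\Psi(Y)=1+Y+\dots+Y^{p-1}$. Distinct roots of $\Psi$ differ by
elements of order $\ve_0$. So, by Krasner's lemma, an element $y\in U$
satisfies $\ord\Psi(y)\ge m$ if and only if $y\in\zeta U_l$ for some
$\zeta\in K_c$ of order $p$. Hence $c\in\cM_l$ if and only if
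$\Psi(g)\in(E_c,T^m)$ for some $g\in\mathcal H$. This proves the first
claim.

Now fix $c\in\cM_l$ with $c_\mu=0$ for $\mu\ge m$, and let $c^x$ be
obtained from $c$ by setting $c_m=x$. Suppose that $g\in\mathcal H$ and
$\Psi(g)=h_1E_c+h_2T^m$. Comparing constant terms gives $h_1(0)=1$.
Since $E_c=E_{c^x}+[x]T^m$, we have $\Psi(g)\in(E_{c^x},T^{m+1})$ if and
only if $h_2(0)\equiv-x\pmod p$. So $c^x\in\cM_{l+1}$ if and only if
$-x$ is the residue of $\Psi(y)/\pi^m$ for some $y\in H_B(K_c)$ lying in
one of the cosets $\zeta U_l$.

For $p\nmid i$, the map $y\mapsto y^i$ carries $H_B\cap\zeta U_l$ onto
$H_B\cap\zeta^iU_l$. It does not change this residue, because
$\Psi(Y^i)/\Psi(Y)$ is a polynomial with value $1$ at $Y=1$. We may
therefore fix $\zeta$. Then $H_B\cap\zeta U_l$ is a coset of
$H_B\cap U_l$, and
$\Psi(y)\equiv\Psi'(\zeta)(y-\zeta)\pmod{\pi^{m+1}}$ on it. So the
number of admissible $x$ is the order of the image of $H_B\cap U_l$ in
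$U_l/U_{l+1}$, which is $q/[H_BU_l:H_BU_{l+1}]$.

Finally, let $C$ be $B\wedge l$ or $B\wedge(l-1)$. Then $C_1<l$, so
$\zeta\in H_BU_l\subseteq H_{C^{(1)}}$. By Lemma \ref{index}(1),
$[U:H_C]=I(C)$. This gives the stated probability.
\end{proof}

\begin{lem}\label{descent}
Let $K'$ be an extension of degree $\ve/p$ with $\mu_p(K')\ne1$, and let
$K=K'(\pi)$, where $\pi^p$ is a uniformizer of $K'$. If $B$ is reduced
for $\ve$, then
\[
H_B(K)\cap K'=H_{B^\flat}(K').
\]
\end{lem}
\begin{proof}
Put $H=H_B(K)$, $H'=H_{B^\flat}(K')$ and $U'=U_1(K')$.

First suppose $r(B)=0$, so that $B^\flat=(B_*,B_2,B_3,\dots)$ with
$B_*=\max\{B_1,B_0-\ve\}<\ve_0$. Let $y\in U'$ have depth $j$ in $K'$,
and write $y=g(\pi^p)$ with $g\in1+T^j\Lambda$. Let $\tilde g$ be
obtained by applying the inverse of the Frobenius automorphism of $W$ to
the coefficients of $g$, and put $\tilde y=\tilde g(\pi)$. The series
$\tilde g^{\,p}-g(T^p)$ lies in $pT^j\Lambda$, and its coefficient of
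$T^j$ lies in $pW^\times$. So in $K$ the element $\tilde y$ has depth
$j$, and $y/\tilde y^{\,p}$ has depth $j+\ve$.

If $j>B_*$, then $\tilde y^{\,p}$ and $y/\tilde y^{\,p}$ both lie in
$H$. If $t\ge1$ and $j>B_{t+1}$, then $\tilde y^{\,p^{t+1}}\in H$ and
$(y/\tilde y^{\,p})^{p^t}\in U_{2\ve+1}\subseteq H$, because
$B_0<p\ve_0\le2\ve$. Thus $H'\subseteq H$.

Suppose that some $y\in H\cap U'$ is not in $H'$. We may assume that its
depth $j$ in $K'$ is maximal in $yH'$. Then $j\le B_*<\ve_0$. Put
$t=v(j)$. Lemma \ref{index}(2), applied to $j$ in $K'$ and to $pj$ in
$K$, gives
\[
p^tB_{t+1}<j\le p^tB^\flat_t .
\]
This forces $t=0$ and $B_1<j\le B_0-\ve$. But then $y/\tilde y^{\,p}$ is
an element of $H$ whose depth $j+\ve$ is prime to $p$ and at most $B_0$.
This contradicts Lemma \ref{index}(2).

Now let $r=r(B)$ be arbitrary. If $B_0\ge p\ve_0$, then by (U2) we have
$U_{B_0+1}=U_{B_0-\ve+1}^p\subseteq U_{B_1+1}^p$, and so
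$H_B=(H_{B^{(1)}})^p$. Hence
\[
H=H_{B^{(r)}}(K)^{p^r},\qquad H'=H_{(B^{(r)})^\flat}(K')^{p^r}.
\]
It remains to note that $U/U'$ is torsion-free. Indeed, suppose $y\in U$
and $y^p\in K'$. By Kummer theory $y\in\pi^iK'$ for some $i$, and
comparing valuations gives $p\mid i$.
\end{proof}

\begin{prop}\label{mean}
The mean value of $A(c;b)$ on $\cC_\ve(M,\lambda)$ is
$A_\ve(b;M,\lambda)$.
\end{prop}
\begin{proof}
We first show, by induction on $v(\ve)$, that $P_\ve(B;M,\lambda)$ is
the probability that $H_B(K_c)$ contains an element of order $p$, for
$c$ uniform in $\cC_\ve(M,\lambda)$. By (U3) we may assume
$(p-1)\mid\ve$. Let $m$ and $\bar B$ be as in Definition
\ref{recursion}. The $c_\mu$ with $\mu\ge m$ are unrestricted. Applying
Lemma \ref{digit} for $l=m-\ve+\ve_0$ and all larger $l$, we find that
the required probability is $I(\bar B)/I(B)$ times the probability of
the event that $H_{\bar B}(K_c)$ contains an element of order $p$. This
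event depends only on the $c_\mu$ with $\mu<m$. We must show that it has
probability $P'$.

If $m=\ve+1$ then $H_{\bar B}=H_BU_{\ve_0+1}$. By Lemma \ref{index}(2),
the event occurs if and only if $\mu_p(K_c)\ne1$ and
$\ve_0>p^{v(\ve)}B_{v(\ve)}$. By (U3), the first condition has
probability $1/(p-1)$.

If $m>\ve+1$ then $p\mid\ve$, and $c_\mu=0$ for all $\mu<m$ prime to
$p$. So we may replace $c_\mu$ by $0$ for all $\mu$ prime to $p$. Then
$K_c=K_{c'}(\pi)$, where $c'_\mu=c_{p\mu}$ and $\pi^p$ is a uniformizer
of $K_{c'}$. The sequence $c'$ is uniform in
$\cC_{\ve/p}(\lceil(M-\ve)/p\rceil,\lceil\lambda/p\rceil)$. Since
$[K_c:K_{c'}]=p$, we have $\mu_p(K_c)=\mu_p(K_{c'})$. Lemma
\ref{descent} and the induction hypothesis now give the value $P'$.

The groups $H_{B^{(t)}}$ increase with $t$. Hence, in Lemma
\ref{index}(1),
\[
p^{\,y}=1+(p-1)\sum_tp^{r(B)-t},
\]
where the sum is over those $t\in[1,r(B)]$ for which $H_{B^{(t)}}$
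contains an element of order $p$. So $Z_\ve(B;M,\lambda)$ is the mean
number of characters with $\cond\chi^{p^t}\le B_t$ for all $t$.
Inclusion and exclusion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nottingham}]
Clearly $b_0=j$ has probability $(q-1)q^{-j}$. By Proposition
\ref{mass}, for $n\ge0$ and $\ve=b_{n+1}-b_n$ we have
\begin{equation}\label{joint}
\Prob(b_0,\dots,b_{n+1})
=(q-1)q^{-b_{n+1}}\int_{\cC_\ve}A(c;b_0,\dots,b_n)\,dc .
\end{equation}
Assume inductively that $(b_0,\dots,b_n)$ has the asserted distribution,
and fix a value of positive probability. In Table \ref{chain}, types III
and IV are always followed by type IV. So either the index $n$ has type
III or IV, or all indices up to $n$ have type I or II.

Let $\chi$ be a character with breaks $b_0,\dots,b_n$, for a field with
ramification index $\ve\le\infty$. We use two classical consequences of
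(U1).
\begin{itemize}
\item[(a)] $b_n\ge\rho(b_{n-1})$.
\item[(b)] If $b_n>\rho(b_{n-1})$, then either $b_n=p\ve_0$, or
$b_n<p\ve_0$ and $p\nmid b_n$.
\end{itemize}
For (a), note that $\chi^p$ is trivial on $U_{b_n^-+1}$. If (b) failed,
we would have $b_n=\rho(j)$ with $j>b_{n-1}$ and $j\ne\ve_0$, and $\chi$
would be trivial on $U_j^pU_{b_n+1}=U_{b_n}$.

In type III, (b) gives $b_n=p\ve_0$, that is, $\ve=\kappa_n$. In type
IV, (a) gives $b_{n-1}>\ve_0$ and $b_n>p\ve_0$, and then (b) gives
$\ve=b_n-b_{n-1}$. In particular $\ve\ne\infty$ in both types. This
excludes $d_{n+1}=\infty$, since in that case $\bar u$ would be an
automorphism of $k((T))$ of order $p^{n+1}$ with breaks $b_0,\dots,b_n$.
By \eqref{joint}, the last two rows of the table are correct.

Now suppose that all indices up to $n$ have type I or II. If
$b_n>p\ve_0$, then (a) and (b) give $b_n=b_{n-1}+\ve<pb_{n-1}$, which is
impossible. So $A(c;b_0,\dots,b_n)=0$ unless $\ve\ge\kappa_n$. If
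$b_n<p\ve_0$, we construct $\chi$ by extracting successive $p$-th roots.
Lemma \ref{roots} and (a) show that $A(c;b_0,\dots,b_n)$ equals
\[
A^0_n=\prod_{m=0}^nq^{\kappa_m}
\prod_{\substack{0\le m\le n\\p\nmid b_m}}(1-q^{-1}).
\]

The remaining possibility is $b_n=p\ve_0$, which means type II and
$\ve=\kappa_n$. If $\mu_p(K_c)=1$, the count is again $A_n^0$. Suppose
$\mu_p(K_c)\ne1$. For $m<n$, the restrictions to $U_{b_m}/U_{b_m+1}$ of
the characters with breaks $b_0,\dots,b_m$ are equidistributed among the
$q-1$ non-trivial characters. For $p\nmid b_m$ this holds because
$U_{b_m}/U_{b_m+1}$ embeds in $U/U^pU_{b_m+1}$. For $b_m=pb_{m-1}$ it
follows from (U1) by induction. Since $b_{n-1}=\ve_0$, a proportion
$(q/p-1)/(q-1)$ of the characters with breaks $b_0,\dots,b_{n-1}$ are
trivial on $\mu_p(K_c)$. By Lemma \ref{roots}, the count is therefore
$A_n^0(q-p)/(q-1)$. By (U3), its mean over $c$ is
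\[
\frac{A^0_n}{p-1}\Bigl(p-2+\frac{q-p}{q-1}\Bigr)=\frac{q-2}{q-1}A^0_n .
\]

Applying \eqref{joint} one step earlier gives
$\Prob(b_0,\dots,b_n)=(q-1)q^{-b_n}A^0_{n-1}$, where $A^0_{-1}=1$. So
the conditional probability of a given $\ve\ge\kappa_n$ is
$q^{-\ve}A^0_n/A^0_{n-1}$, multiplied by $(q-2)/(q-1)$ in the
exceptional case. These are the entries for types I and II. In each type
they sum to $1$, so $d_{n+1}$ is almost surely finite.
\end{proof}

\section{Fixed ideals grouped by level}\label{fixed}

In this section we evaluate the integral \eqref{burnside}. By Theorem
\ref{nottingham} we may assume that all the $d_m$ are finite. Recall
that $a=v(e)$.

\begin{lem}\label{distinct}
Let $J_0\le J_1\le\cdots$ lie in $\Z\cup\{\infty\}$, and suppose that
$J_m\equiv J_{m-1}\pmod{p^m}$ whenever $1\le m\le a$ and $J_m<\infty$.
Let $\Sigma$ be a set of integers whose least element is $e$. If the
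minimum of $\mu+J_{v(\mu)}$ on $\Sigma$ is finite, it is attained only
once.
\end{lem}
\begin{proof}
An element $\mu>e$ with $v(\mu)\ge a$ cannot attain the minimum, as we
see by comparing it with $e$. Distinct elements with the same $v(\mu)$
give distinct finite values. If $v(\mu)=m<v(\mu')\le a$, then the
difference of the two values, when they are finite, is congruent to
$\mu$ modulo $p^{m+1}$. So it is not zero.
\end{proof}

For $u\in G$ we use Sen's elements \cite{Sen}
\[
x_\mu=\prod_{j=0}^{\mu-1}u^{[j]}(T)\in T^\mu(1+T\Lambda).
\]
Expanding $p$ in $\Lambda/I$, we may write each $I\in X$ uniquely as
\[
I=(E,T^N),\qquad E=p-\sum_{e\le\mu<N}[c_\mu]x_\mu,\qquad c_e\ne0,
\]
and every choice of the $c_\mu$ occurs. We put $c_\mu=0$ for $\mu\ge N$,
and compute orders in $\Lambda/(E)$. Let $J_m=\ord D_m-1$. Since
$x_\mu\circ u-x_\mu=(x_\mu/T)(u^{[\mu]}-T)$, it follows from
\eqref{factor} that
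\begin{equation}\label{senorder}
\ord(x_\mu\circ u-x_\mu)=\mu+J_{v(\mu)},\qquad
J_m=J_0+\sum_{t=1}^m\ord\Phi_t .
\end{equation}
The ideal $I$ is fixed by $u$ if and only if
\begin{equation}\label{criterion}
\ord\sum_\mu[c_\mu](x_\mu\circ u-x_\mu)\ge N .
\end{equation}

\begin{prop}\label{generic}
The integral of $\Fix(u)$ over the set of $u$ for which no $d_m$ equals
$e$ is $(q-1)S_0$.
\end{prop}
\begin{proof}
Since $p^m\mid d_m$, only $m\le a$ can have $d_m=e$. Let $j_m$ and
$\omega$ be as in the introduction.

First suppose that $i_0\le e$. By Lemma \ref{orders}, $J_m=j_m$ for
every $I$. For $m\le a$ both $d_m$ and $e$ are divisible by $p^m$, so
Lemma \ref{distinct} applies. Hence \eqref{criterion} holds if and only
if $\mu+j_{v(\mu)}\ge N$ whenever $c_\mu\ne0$. Counting such $c$ gives
$\Fix(u)=(q-1)\omega$.

If $i_0>e$, then $d_m>e$ for all $m$ by \eqref{increasing}, and
$j_m=i_0+me$. Here we fix the ideal and vary $u$. Write $I=(E_c,T^N)$ in
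terms of the powers $T^\mu$, with $c_\mu=0$ for $\mu\ge N$. Let
$j=\ord(u(\pi)/\pi-1)$ in $K_c$. The element $D_0(\pi)/\pi^2$ is uniform
in $\cO_{K_c}$, so $j$ has the same distribution as $i_0$. By Lemma
\ref{orders}, $j>e$ if and only if $i_0>e$. In that case (U1) gives
\[
\ord(u(\pi)^\mu-\pi^\mu)=\mu+j+ev(\mu).
\]
By Lemma \ref{distinct}, $u$ fixes $I$ if and only if
$\mu+j+ev(\mu)\ge N$ whenever $c_\mu\ne0$. Summing over $I$, we see that
the integrals of $\Fix(u)$ and of $(q-1)\omega$ over the set $i_0>e$ are
equal. The proposition now follows from Theorem \ref{nottingham}.
\end{proof}

By \eqref{increasing}, at most one $d_n$ equals $e$. In that case the
order of $\Phi_n$ depends on the ideal $I$, and it is measured by the
level.

\begin{prop}\label{level}
Suppose that $d_n=e=p^n\ve$. Let $b=(b_0,\dots,b_{n-1})$ be the sequence
attached to $u$, and let $\gamma=\gamma(u)$. Then
\[
\Fix(u)=(q-1)q^{\lceil N/p^n\rceil-\ve-1+\nu(b)}\,
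\Prob\bigl(\wt(c^*)+\lev(c^*,\gamma)\ge N_b\bigr),
\]
where $c^*$ is uniform in $\cC_\ve$.
\end{prop}
\begin{proof}
In $\cO_L=\Lambda/(\Phi_n)$ we have $x_{p^n\mu}=(\Nm_{L/K}\pi)^\mu$.
Define $c'$ by $c'_{p^n\mu}=\gamma_\mu$, and $c'_\mu=0$ for
$p^n\nmid\mu$. Then $p-\sum[c'_\mu]x_\mu$ is an Eisenstein series
vanishing in $\cO_L$, so it is a unit times $\Phi_n$. It follows that
the order of $\Phi_n$ in $\Lambda/(E)$ is $l=\lev(c,c')$. By
\eqref{increasing}, \eqref{senorder} and Lemma \ref{orders},
\[
J_m=i_m\quad(m<n),\qquad J_m=i_{n-1}+l+(m-n)e\quad(m\ge n).
\]

Put $c^*_\mu=c_{p^n\mu}$ and $l^*=p^n\lev(c^*,\gamma)\ge l$. Define
$J_m^*$ by the same formulas, with $l^*$ in place of $l$. The $J_m^*$
satisfy the hypothesis of Lemma \ref{distinct}. We claim that the left
side of \eqref{criterion} equals
\begin{equation}\label{minimum}
\min\{\mu+J^*_{v(\mu)}:c_\mu\ne0\}.
\end{equation}
If $l=l^*$, this follows from \eqref{senorder} and that lemma. If
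$l<l^*$, then $v(l)<n$ and $c_l\ne0$. For every $\mu\ge e$ with
$v(\mu)\ge n$ we then have
\[
\mu+J^*_{v(\mu)}\ge\mu+J_{v(\mu)}\ge e+i_{n-1}+l>l+J_{v(l)} .
\]
So only the terms with $v(\mu)<n$ matter, and for these
$J_{v(\mu)}=J^*_{v(\mu)}$. The claim follows again.

We now count the $c$ for which \eqref{minimum} is at least $N$. For the
indices with $v(\mu)<n$, the condition is that $c_\mu=0$ unless
$\mu+i_{v(\mu)}\ge N$. This allows $q^{\nu(b)}$ choices. For the other
indices, the condition is
\[
p^n\wt(c^*)+p^n\lev(c^*,\gamma)+i_{n-1}\ge N,
\]
that is, $\wt(c^*)+\lev(c^*,\gamma)\ge N_b$. Since
$N_b\le\lceil N/p^n\rceil$, this inequality, viewed as a condition on
$\cC_\ve$, involves only the $c^*_\mu$ with $\mu<\lceil N/p^n\rceil$.
There are $(q-1)q^{\lceil N/p^n\rceil-\ve-1}$ choices for these, and the
formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $1\le n\le a$ and put $\ve=e/p^n$. If $d_n=e$ then $i_{n-1}\le e$ by
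\eqref{increasing}, so the sequence $b$ is one of those in \eqref{Sn}.
By Propositions \ref{mass} and \ref{level}, the integral of $\Fix(u)$
over $G(b,\ve)$ is
\[
(q-1)^2q^{\lceil N/p^n\rceil-2\ve-1-b_{n-1}+\nu(b)}
\iint_{\wt(c^*)+\lev(c^*,\gamma)\ge N_b}A(\gamma;b)\,dc^*\,d\gamma .
\]
We divide the domain according to the value $M$ of $\wt(c^*)$, and write
the set $\wt(c^*)=M$ as the difference of the sets $\wt(c^*)\ge M$ and
$\wt(c^*)\ge M+1$.

For $M\le\ve+\ve v(\ve)$, the event that $\wt(c^*)\ge M$ and
$\lev(c^*,\gamma)\ge\lambda$ has probability $\alpha(M)\beta(\lambda)$.
Conditionally on it, $\gamma$ is uniform in $\cC_\ve(M,\lambda)$. For
larger $M$ the event is empty. By Proposition \ref{mean}, the integral
of $A(\gamma;b)$ over this event is $\theta_b(M,\lambda)$. So the double
integral is the inner sum in \eqref{Sn}, and the set $d_n=e$ contributes
$(q-1)S_n$ to \eqref{burnside}.

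Together with Proposition \ref{generic}, this gives
$\Omega(q,e,N)=(q-1)S(q,e,N)$. The formula for $C(p,f,e,N)$ now follows
from Propositions \ref{frobenius} and \ref{tame}. Finally, for fixed
$p,e,N$, the expression $(q-1)S(q,e,N)$ is a rational function of $q$
over $\Q$. It takes integer values at all powers of $p$, so it is a
polynomial.
\end{proof}

We close with some examples. If $p\nmid e$ then $a=0$, and
\[
S=q^{N-e-1}\Prob(i_0\ge N-e)=1,
\]
as stated in the introduction. For $p=q=2$ and $e=2$, the theorem gives
$1,2,3,4,6$ rings of lengths $3,4,5,6,7$. The last value is the number
of ramified quadratic extensions of $\Q_2$.

For $p=q=2$ and large $N$, the terms $(S_0,S_1,\dots)$ are $(23,21,4)$
when $e=4$ and $(735,713,88,8)$ when $e=8$. These give $48$ and $1544$
rings. For large $N$ the theorem also gives $C(2,2,4,N)=256$,
$C(2,4,2,N)=22$ and $C(2,8,1,N)=1$. The sum $1544+256+22+1=1823$ agrees
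with the number of octic $2$-adic fields \cite{JR}.

\end{document}
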